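\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nonex}[thm]{Non-example}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cl}{\operatorname{cl}}

\title{On the number of critical values of Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
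We construct closed $n$-manifolds that admit a smooth function with three critical points, but on which every Morse function has at least $n/12$ critical values. This answers a question of Hanlon, Hicks and Lazarev, with the optimal order of growth. The lower bound comes from an Adams operation in mod 3 K-theory, and it also holds for the action values of transverse Lagrangian intersections in the cotangent bundle. We show moreover that the minimal numbers of critical values of functions with isolated critical points and of Morse functions can be any two integers $3\le a\le b$.
\end{abstract}

\maketitle

\section*{Introduction}

To a closed connected smooth manifold $M$ of dimension $n\ge 1$, one can associate the two numbers
\begin{align*}
\mu(M)&=\textrm{the least number of critical values of a Morse function on } M,\\
\nu(M)&=\textrm{the least number of critical values of a smooth function on } M\\
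&\quad\ \textrm{with isolated critical points.}
\end{align*}
Both count the steps needed to build $M$. In the first case, a step attaches any number of cells at once, of any dimensions. In the second case, one may also attach cones on spaces more complicated than spheres. The theorem of Lusternik and Schnirelmann (see e.g.\ \cite[Chap 1]{CLOT}) and the existence of self-indexing Morse functions give
\begin{equation}\label{eq:chain}
\cl(M)+1\ \le\ \cat(M)+1\ \le\ \nu(M)\ \le\ \mu(M)\ \le\ n+1,\tag{$*$}
\end{equation}
where $\cl(M)$ is the cup length over any field and $\cat(M)$ is the normalized Lusternik--Schnirelmann category. For surfaces, tori or projective spaces, the first four numbers are equal.

Functions with few degenerate critical points have been constructed by several authors, starting with Takens \cite{Tak}; see in particular Cornea \cite{Cor} and Sadykov--Trunov \cite{ST}. Locally, it is known that degeneracy can save a lot: Pears showed that Morsifying an isolated critical point may require arbitrarily many critical values \cite[Cor 5.25]{Pea}. This does not by itself say anything about $\mu(M)$, as an efficient Morse function on $M$ need not be close to a given degenerate function.

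The number $\mu(M)$ appears in the work of Hanlon, Hicks and Lazarev \cite{HHL} as an upper bound for the diagonal dimension of the wrapped Fukaya category of $T^*M$. They ask in \cite[Question 2.1]{HHL} whether Pears' phenomenon has a global counterpart, that is whether the ratio $\mu(M)/\nu(M)$ is unbounded as $M$ runs over closed manifolds. We show here that it is.

\begin{Th}\label{thm:A}
For every $n\ge 13$, there is a closed 2-connected smooth $n$-manifold $M$ such that
\begin{enumerate}[(i)]
\item $M$ admits a smooth function with exactly three critical points;
\item every Morse function on $M$ has at least $n/12$ critical values.
\end{enumerate}
\end{Th}

The number three cannot be lowered, since by \eqref{eq:chain} only homotopy spheres can have $\nu=2$. The order of growth in (ii) is optimal as well: the theorem and \eqref{eq:chain} give that, for $n\ge 13$,
$$\frac{n}{36}\ \le\ \max_{\dim M=n}\ \frac{\mu(M)}{\nu(M)}\ \le\ \frac{n+1}{2}.$$

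The manifolds are explicit. Embed $\CP^{3s}$ in $S^{n-1}$, for $s=\lfloor\frac{n-1}{12}\rfloor$, and write a closed tubular neighborhood as $\{\phi\le 0\}$, where $\phi:S^{n-1}\to\RR$ has $0$ as a regular value. Then $M$ is the hypersurface
$$\{(\theta,u,v)\in S^{n-1}\x\RR^2\ |\ uv=\phi(\theta)\}$$
with a point added at each of its four ends.

The lower bound uses cohomology operations that vanish on spheres. Maps that vanish on homotopy groups are known as {\em ghosts}, and the fact that a non-trivial composite of $\ell$ ghosts forces $\ell+1$ layers of cells is the {\em ghost lemma} of Kelly \cite{Kel} and Christensen \cite{Chr}. Christensen applies it to Steenrod squares to get logarithmic lower bounds for real projective spaces. We obtain linear growth by applying it instead to the operation $\psi^4-1$ in mod 3 K-theory.

If we do not try to keep the dimension small, the same construction produces manifolds for which both invariants can be computed exactly. Away from homotopy spheres, the inequality $\nu\le\mu$ turns out to be the only relation between them:

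\begin{Th}\label{thm:B}
For all integers $3\le a\le b$, there is a closed simply-connected smooth manifold $M$ with $\nu(M)=a$ and $\mu(M)=b$.
\end{Th}

\subsection*{Lagrangian intersections}
Let $L\subset T^*M$ be the image of the zero section under a compactly supported Hamiltonian isotopy. The restriction of the Liouville form to $L$ has a primitive, unique up to a constant. Its values on $L\cap M$ are called the {\em action values} of $L$. When $L$ is the graph of $df$, they are the critical values of $f$, and $L$ is transverse to the zero section exactly when $f$ is Morse. Our lower bounds extend to this setting.

\begin{Th}\label{thm:C}
Let $M$ be one of the manifolds constructed for Theorem~\ref{thm:A} (resp.~Theorem~\ref{thm:B}). Then every $L\subset T^*M$ as above that is transverse to the zero section has at least $n/12$ (resp.~at least $b$) distinct action values.
\end{Th}

In \cite{HHL}, the number of action values is bounded below by the diagonal dimension of the wrapped Fukaya category over a field. That dimension is shown there to be bounded in terms of $\cat(M)$, which equals 2 for all the manifolds of Theorem~\ref{thm:A}. Their estimate can thus be off by an amount linear in the dimension.

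\medskip

\noindent
{\em Organization of the paper.} Section~\ref{sec:ghost} is about lower bounds: we prove a general estimate in Proposition~\ref{prop:lower} and make the K-theory computation in Proposition~\ref{prop:CP}. In Section~\ref{sec:three}, we associate to any function $\phi$ on a sphere, with $0$ as a regular value, a closed manifold with three critical points, and we construct an efficient Morse function on it. The three theorems are deduced in Section~\ref{sec:proofs}. Appendix~\ref{app} contains the smoothing and merging lemmas used in Section~\ref{sec:three}.

\section{Ghost operations}\label{sec:ghost}

In this section, we bound the number of critical values of a Morse function from below using cohomology operations. Throughout, $M$ is a closed connected manifold, pairs of spaces have the homotopy type of CW pairs, and $Y/Y'$ denotes the homotopy cofiber, so that $Y/\emptyset=Y_+$.

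Let $h$ be one of the following two functors:
$$h(Y,Y')=\bigoplus_i H^i(Y,Y';\F_p)\qquad\textrm{or}\qquad h(Y,Y')=\widetilde K^0\big(\Sigma(Y/Y')\wedge C\big).$$
Here $p$ is an odd prime, $K$ is complex K-theory, and $C=S^1\cup_3e^2$ is the mod 3 Moore space. We denote the second functor by $K_3$. It is the odd part of K-theory with coefficients in $\Z/3$, and its values are annihilated by 3, because the identity of $C$ has stable order 3 (see \cite{AT}). In both cases there is a natural isomorphism
$$\beta:h(Y,Y')\xrightarrow{\ \cong\ }h\big((Y,Y')\x(D^2,S^1)\big),$$
given by suspension in the first case and by Bott periodicity in the second.

By a {\em pair over $M$}, we will mean a pair $(Y,Y')$ together with a map $\pi:Y\to M$.

\begin{Def}
A {\em ghost operation over $M$} is a homomorphism $T:h(Y,Y')\to h(Y,Y')$, natural for pairs over $M$, that commutes with $\beta$ and is zero on $(D^k,S^{k-1})$ for every $k\ge0$ and every map $D^k\to M$.
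\end{Def}

\begin{ex}[Products and Steenrod powers]\label{ex:ordinary}
Let $h$ be mod $p$ cohomology. For a class $w\in H^*(M;\F_p)$ of positive degree, the map $x\mapsto\pi^*w\cup x$ is a ghost operation, as $w$ pulls back to zero on a disc. The Steenrod power $P^1$ is also a ghost operation: it is stable, it raises degrees, and the cohomology of $(D^k,S^{k-1})$ is concentrated in a single degree.
\end{ex}

\begin{ex}[An Adams operation]\label{ex:adams}
Let $h=K_3$ and $T=\psi^4-1$, where $\psi^4$ is the Adams operation \cite{Ada}. We have $\psi^4\beta=4\beta\psi^4=\beta\psi^4$, so $T$ commutes with $\beta$. The cofiber sequence defining $C$ gives
$$K_3(D^k,S^{k-1})=\widetilde K^0(S^{k+2}\cup_3e^{k+3})\cong\widetilde K^0(S^{k+3})/3,$$
where the isomorphism is induced by the collapse to the top cell. This group is either zero or $\Z/3$, and $\psi^4$ acts on it by a power of 4, hence by the identity. So $T$ is a ghost operation, over any $M$.
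\end{ex}

\begin{nonex}
With integral coefficients, $\psi^4-1$ does not vanish on spheres, as it multiplies $\widetilde K^0(S^{2k})$ by $4^k-1$.
\end{nonex}

\subsection{Counting critical values}
We call a filtration $Y_0\subset Y_1\subset\dots\subset Y_r$ {\em cellular} if each $Y_j$ is homotopy equivalent, relative to $Y_{j-1}$, to a space obtained by attaching finitely many cells, of any dimensions, along maps to $Y_{j-1}$. The following is the ghost lemma of \cite{Kel,Chr}, in the form that we need.

\begin{lem}\label{lem:ghost}
Let $Y_0\subset\dots\subset Y_r$ be a cellular filtration of a space over $M$. Then any composite of $r$ ghost operations is zero on $h(Y_r,Y_0)$.
\end{lem}

\begin{proof}
Let $\mathcal F^j$ be the kernel of the restriction $h(Y_r,Y_0)\to h(Y_j,Y_0)$. Then $\mathcal F^0=h(Y_r,Y_0)$ and $\mathcal F^r=0$, so it is enough to check that a ghost operation $T$ takes $\mathcal F^{j-1}$ into $\mathcal F^j$.

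Let $x\in\mathcal F^{j-1}$. By the exact sequence of the triple $(Y_j,Y_{j-1},Y_0)$, the restriction of $x$ to $(Y_j,Y_0)$ is the image of a class $y\in h(Y_j,Y_{j-1})$. The characteristic maps of the cells identify this last group with a finite product of groups $h(D^k,S^{k-1})$, so $Ty=0$ by naturality. Hence $Tx$ restricts to zero on $(Y_j,Y_0)$.
\end{proof}

A function $S:M\x\RR^N\to\RR$ is {\em quadratic at infinity} if it agrees, outside a compact set, with a non-degenerate quadratic form $Q$ on $\RR^N$. We allow $N=0$, in which case $S$ is just a function on $M$.

\begin{prop}\label{prop:lower}
Suppose that some composite of $\ell$ ghost operations is non-zero on $h(M)=h(M,\emptyset)$. Then every Morse function $S:M\x\RR^N\to\RR$ that is quadratic at infinity has at least $\ell+1$ critical values. In particular $\mu(M)\ge\ell+1$.
\end{prop}

\begin{proof}
The function $S$ has finitely many critical points. Let $c_1<\dots<c_r$ be its critical values. Pick $t_0<c_1<t_1<\dots<c_r<t_r$ and set $Y_j=\{S\le t_j\}$, considered over $M$ via the projection. This filtration is cellular, with one cell for each critical point, by \cite[Thm 3.2 and Rem 3.3]{Mil63}. (Non-compactness causes no difficulty: outside a compact set the gradient of $S$ is that of $Q$, so its flow is complete and its norm is bounded below at infinity.)

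Take $-t_0$ and $t_r$ larger than $|S|$ and $|Q|$ on the compact set where these two functions may differ. Then
$$(Y_r,Y_0)=M\x\big(\{Q\le t_r\},\{Q\le t_0\}\big)\simeq M\x(D^i,S^{i-1})$$
as pairs over $M$, where $i$ is the index of $Q$. If $i$ is odd, replace each $Y_j$ by $Y_j\x D^1\cup Y_r\x S^0$. This is again a cellular filtration of length $r$, and $i$ is replaced by $i+1$. So we may assume that $i$ is even.

A power of $\beta$ now gives an isomorphism $h(M)\cong h(Y_r,Y_0)$ that commutes with all ghost operations. By Lemma~\ref{lem:ghost}, every composite of $r$ or more of them vanishes on $h(M)$. Hence $\ell<r$.
\end{proof}

\subsection{Iterating the Adams operation}
We now show that the operation of Example~\ref{ex:adams} can be iterated non-trivially a number of times proportional to the dimension.

\begin{prop}\label{prop:CP}
For every $s\ge1$, the operation $(\psi^4-1)^s$ is non-zero on $K_3(\Sigma\CP^{3s})$.
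\end{prop}

\begin{proof}
The reduced group $\widetilde K^0(\Sigma^2\CP^{3s}\wedge C)$ is a natural summand of $K_3(\Sigma\CP^{3s})$. The collapse $C\to S^2$ and Bott periodicity give an injection
$$\widetilde K^0(\CP^{3s})/3\cong\widetilde K^0(\Sigma^4\CP^{3s})/3\hookrightarrow\widetilde K^0(\Sigma^2\CP^{3s}\wedge C),$$
which commutes with $\psi^4$ as $4\equiv1$ mod 3. We can therefore compute in
$$K^0(\CP^{3s})/3=\F_3[x]/(x^{3s+1}),$$
where $\xi=1+x$ is the class of a line bundle, so that $\psi^4(\xi)=\xi^4$.

Set $y=x^3$ and $a_j=(4^j-1)/3$. As $\xi^3=1+y$ and $(\psi^4-1)(1)=0$, we get
\begin{equation}\label{eq:iterate}
(\psi^4-1)^s(x)=\sum_{j=0}^s(-1)^{s-j}\binom sj\xi^{4^j}=\xi\cdot\sum_{j=0}^s(-1)^{s-j}\binom sj(1+y)^{a_j}.
\end{equation}
We claim that the elements $(1+y)^{a_0},\dots,(1+y)^{a_s}$ are linearly independent over $\F_3$. They are expressed in the independent elements $1,y,\dots,y^s$ by the matrix with entries $\binom{a_j}{i}$, $0\le i,j\le s$. Since $\binom ai$ is a polynomial in $a$ with leading term $a^i/i!$, the Vandermonde formula gives that this integer matrix has determinant
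$$\frac{\prod_{i<j}(a_j-a_i)}{0!\,1!\cdots s!}=\prod_{0\le i<j\le s}\frac{a_j-a_i}{j-i}.$$
The 3-adic valuation satisfies $v_3(4^k-1)=1+v_3(k)$ for all $k\ge1$. Hence $a_j-a_i=4^i(4^{j-i}-1)/3$ has the same valuation as $j-i$. So the determinant is prime to 3, proving the claim.

The term $j=s$ in \eqref{eq:iterate} has coefficient 1, and $\xi$ is a unit. It follows that $(\psi^4-1)^s(x)\ne0$.
\end{proof}

\section{Manifolds with three critical points}\label{sec:three}

Proposition~\ref{prop:CP} provides suspensions that need many layers of cells. The goal of this section is to realize them as retracts of closed manifolds that admit a function with three critical points.

Let $n\ge2$, and let $\phi:S^{n-1}\to\RR$ be a smooth function that takes both signs and has $0$ as a regular value. Write
$$A=\{\phi\le0\}\qquad\textrm{and}\qquad B=\{\phi\ge0\}.$$
Consider the subspace
$$M^\circ_\phi=\{(\theta,u,v)\in S^{n-1}\x\RR^2\ |\ uv=\phi(\theta)\}.$$
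Where $u\ne0$, it is a graph with coordinates $(\theta,u)$, and where $v\neq0$, it is a graph with coordinates $(\theta,v)$. At points where $uv=0$, we have $d\phi\ne0$. So $M^\circ_\phi$ is a smooth $n$-manifold, and
\begin{equation}\label{eq:subm}
(u,v):M^\circ_\phi\to\RR^2\ \textrm{ is a submersion at the points where }uv=0.
\end{equation}
The map $\theta/|u|$ identifies each of the open subsets $\{u>0\}$ and $\{u<0\}$ with $\RR^n\setminus\{0\}$, and the map $\theta/|v|$ does the same for $\{v>0\}$ and $\{v<0\}$.

\begin{Def}
The manifold $M_\phi$ is obtained from $M^\circ_\phi$ by adding the origin in each of these four charts. We denote by $p_\pm$ the new points where $u=\pm\infty$, and by $q_\pm$ those where $v=\pm\infty$.
\end{Def}

For $R>0$ with $R^2>\max|\phi|$, the four subsets $\{\pm u>R\}$ and $\{\pm v>R\}$ of $M^\circ_\phi$ are disjoint, and their union has compact complement. Hence $M_\phi$ is a closed smooth manifold. It is connected: the four charts are connected, their union is dense, and each $u$-chart meets each $v$-chart because $\phi$ takes both signs.

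\begin{ex}
If $\phi$ is the restriction of a quadratic form of signature $(k,n-k)$ on $\RR^n$, then $M_\phi$ is the space of isotropic rays of a form of signature $(k+1,n-k+1)$, that is $S^k\x S^{n-k}$.
\end{ex}

\subsection{A function with three critical points}

\begin{prop}\label{prop:three}
The manifold $M_\phi$ admits a smooth function with at most three critical points.
\end{prop}

\begin{proof}
Consider the function
$$f=\frac{u}{\sqrt{1+u^2+v^2}}$$
on $M^\circ_\phi$. It extends continuously to $M_\phi$, with $f(p_\pm)=\pm1$ and $f(q_\pm)=0$. It has no critical point on $M^\circ_\phi$. Indeed, where $u\ne0$ we have
$$f=\pm\big(1+u^{-2}+\phi(\theta)^2u^{-4}\big)^{-1/2}$$
in the coordinates $(\theta,u)$, and this has non-zero derivative in $u$. Where $u=0$, we have $df=du/\sqrt{1+v^2}$, which is non-zero by \eqref{eq:subm}.

Pick $\theta_0$ with $\phi(\theta_0)=0$, and let
$$\gamma=\{(\theta_0,0,v)\ |\ v\in\RR\}\cup\{q_+,q_-\}.$$
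This is a smoothly embedded arc, as it is a radial segment in the charts around $q_\pm$. By Lemma~\ref{lem:collapse}, there is a map $\kappa:M_\phi\to M_\phi$ taking $\gamma$ to a point $z$, and its complement diffeomorphically to the complement of $z$. The function $f$ vanishes on $\gamma$ and $\kappa$ is a quotient map, so $f=\bar f\circ\kappa$ for a continuous function $\bar f$. This function is smooth and without critical points away from the three points $z$, $\kappa(p_+)$ and $\kappa(p_-)$. The result then follows from Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{The suspension of $A$ as a retract}

\begin{prop}\label{prop:retract}
There are maps $\Sigma A\to M_\phi\to\Sigma A$ whose composition is homotopic to the identity.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\phi$ has no critical value in $[-\delta^2,\delta^2]$, and set $A_\pm=\{\phi\le\pm\delta^2\}$. The inclusions $A_-\subset A\subset A_+$ are homotopy equivalences. We will use unreduced suspensions, with the suspension coordinate in $[-\infty,\infty]$ for $A_-$ and in $[-2\delta,2\delta]$ for $A_+$.

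For $\theta\in A_-$ and $t\in\RR$, there is a unique pair $u>0>v$ with $uv=\phi(\theta)$ and $u+v=t$. The point $(\theta,u,v)$ tends to $p_+$ when $t\to\infty$ and to $q_-$ when $t\to-\infty$, uniformly in $\theta$. This defines a map $\iota:\Sigma A_-\to M_\phi$.

In the other direction, if $(\theta,u,v)\in M_\phi^\circ$ and $|u+v|\le2\delta$, then $\phi(\theta)=uv\le\frac14(u+v)^2\le\delta^2$. We can thus define $\rho:M_\phi\to\Sigma A_+$ by setting $\rho(\theta,u,v)=[\theta,u+v]$ on that region, and by sending the remaining points to one of the two cone points, according to the sign of $u+v$. The map is continuous at the four added points, since $u+v$ tends to $+\infty$ at $p_+,q_+$ and to $-\infty$ at $p_-,q_-$.

The composition $\rho\circ\iota$ is homotopic to the suspension of the inclusion $A_-\subset A_+$, and the result follows.
\end{proof}

\subsection{A Morse function with few critical values}
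To compute $\mu$ exactly, we also need an upper bound. We will obtain one under the following hypothesis.

\begin{assum}\label{ass}
We have $n\ge7$, the manifolds $A$, $B$ and $\del A=\del B$ are connected and simply-connected, and $\widetilde H_*(A;\Z)$ is free and non-zero in exactly $d\ge1$ degrees.
\end{assum}

By general position, the condition on connectivity holds when $A$ is a tubular neighborhood, or a smooth regular neighborhood \cite{Hir}, of a simply-connected closed submanifold or compact subpolyhedron of $S^{n-1}$ of codimension at least 3.

We recall Smale's theorem on minimal Morse functions (\cite{Sma}, see also \cite[Chap VIII]{Kos}): a compact simply-connected manifold $W$ of dimension at least 6, with simply-connected boundary and free homology, admits a Morse function that has $\del W$ as a regular top level and exactly $\operatorname{rank}H_i(W)$ critical points of index $i$ for each $i$. One can moreover prescribe the critical values as any increasing function of the index \cite[Sec 4]{Mil65}.

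Under Assumption~\ref{ass}, Alexander duality shows that $\widetilde H_*(B;\Z)$ is also free and non-zero in exactly $d$ degrees. Applying Smale's theorem to $A$ and $B$, and gluing along a collar, we can choose the function $\phi$ defining $A$ to be a Morse function such that each of $\phi|_A$ and $-\phi|_B$ has
\begin{itemize}
\item a single local minimum, with value $-(d+1)$;
\item all its other critical points of index at least 2, with values in $\{-d,\dots,-1\}$.
\end{itemize}
We call such a function $\phi$ {\em adapted to $A$}.

\begin{prop}\label{prop:upper}
Suppose that Assumption~\ref{ass} holds and that $\phi$ is adapted to $A$. Then $M_\phi$ is 2-connected and $\mu(M_\phi)\le d+2$.
\end{prop}

\begin{proof}
Consider the function $F=u+v^2$ on $M^\circ_\phi$. By \eqref{eq:subm}, it has no critical point with $v=0$. Where $v\ne0$, we have
$$F=\frac{\phi(\theta)}{v}+v^2,$$
so the critical points are given by the equations $d\phi_\theta=0$ and $2v^3=\phi(\theta)$. There is thus exactly one critical point of $F$ for each critical point $\theta$ of $\phi$, and its critical value is
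$$3v^2=3\,\big(|\phi(\theta)|/2\big)^{2/3}.$$
The Hessian at that point is the direct sum of $v^{-1}\operatorname{Hess}_\theta(\phi)$ and the $1\x1$ matrix $(6)$. The critical point is therefore non-degenerate. As $v$ has the sign of $\phi(\theta)$, its index for $-F$ is one more than the index of $\theta$ for $\phi|_A$ if $\theta\in A$, and for $-\phi|_B$ if $\theta\in B$.

It follows that $F$ has at most $d+1$ critical values. The highest is attained at exactly two critical points, both of index 1 for $-F$, and all the other critical points have index at least 3 for $-F$.

In polar coordinates $(r,\theta)$ on the four charts, we have $F=\pm r^{-1}+r^2\phi(\theta)^2$ around $p_\pm$, and $F=r^{-2}\pm r\phi(\theta)$ around $q_\pm$. These functions have non-zero radial derivative for small $r$. Set $F=+\infty$ at $p_+,q_+,q_-$, and $F=-\infty$ at $p_-$. Then for $R$ large, $\{F\ge R\}$ is a disjoint union of three smooth star-shaped discs, and $\{F\le-R\}$ is a single such disc.

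Let $c$ be a regular value just below the highest critical value of $F$, and let $D=\{F\ge c\}$. This manifold is obtained from three discs by attaching two 1-handles, and $M_\phi$ is obtained from $D$ by attaching handles of index at least 3. As $M_\phi$ is connected, so is $D$. Hence $D$ is a boundary connected sum of three discs, that is a disc, and $M_\phi$ is 2-connected.

Finally, keep $F$ on $\{-R\le F\le c\}$, and extend it over each of the two remaining discs with a single non-degenerate extremum. This gives a Morse function with at most $d+2$ critical values.
\end{proof}

\section{The proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:proofs}

We now apply the construction of Section~\ref{sec:three} to two families of spaces: projective spaces for Theorem~\ref{thm:A}, and complexes with very sparse cells for Theorem~\ref{thm:B}.

\subsection{Linear growth}

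\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $s=\lfloor\frac{n-1}{12}\rfloor\ge1$. By Whitney's theorem, the $6s$-dimensional manifold $\CP^{3s}$ embeds in $\RR^{12s}$, and hence in $S^{n-1}$, with codimension at least 6. A closed tubular neighborhood $A$ satisfies Assumption~\ref{ass} with $d=3s$. Let $M=M_\phi$, for $\phi$ adapted to $A$. It is 2-connected by Proposition~\ref{prop:upper}.

Proposition~\ref{prop:three} gives a function on $M$ with at most three critical points. By Proposition~\ref{prop:retract}, $\Sigma\CP^{3s}$ is a homotopy retract of $M$. In particular $H^3(M;\F_3)\ne0$, so $\cl(M)\ge2$ by Poincar\'e duality. By \eqref{eq:chain}, the function has exactly three critical points, proving (i).

The retraction also induces an injection $K_3(\Sigma\CP^{3s})\to K_3(M)$ that commutes with $\psi^4$. By Proposition~\ref{prop:CP}, the $s$-th power of the ghost operation $\psi^4-1$ is then non-zero on $K_3(M)$. Proposition~\ref{prop:lower} gives $\mu(M)\ge s+1\ge n/12$, proving (ii).
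\end{proof}

\begin{rem}[The constant]
For these manifolds, Proposition~\ref{prop:upper} also gives $\mu(M)\le3s+2<n/4+2$. We have no reason to think that the constant $1/12$ in Theorem~\ref{thm:A} is best possible, and we do not determine the optimal one.
\end{rem}

\subsection{Exact values}
To make the lower and upper bounds meet, we need a space with a non-trivial ghost operation between any two consecutive degrees of its cohomology.

\begin{lem}\label{lem:sparse}
Let $d\ge1$ and let $p\ge d$ be an odd prime. There is a finite simply-connected complex $X$ whose reduced integral homology is free and non-zero in exactly $d$ degrees, with a class $x\in\widetilde H^*(X;\F_p)$ such that $(P^1)^{d-1}x\ne0$.
\end{lem}

\begin{proof}
Let $q=2p-2$. We use the following facts about the stable stems \cite[Chap XIII]{Tod}: for $0<i<pq-2$, the finite group $\pi_i^s$ has no $p$-torsion unless $i\equiv-1$ mod $q$, and $\pi_{q-1}^s$ contains an element $\alpha_1$ of order $p$ that is detected by $P^1$. Fix $k\ge dq+2$, so that all the homotopy groups below are in the stable range.

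We construct complexes $X_1\subset\dots\subset X_d$, where $X_j$ has, besides the basepoint, one cell in each of the dimensions $k,k+q,\dots,k+(j-1)q$. Start with $X_0=*$ and $X_1=S^k$. Given $X_j$ with $1\le j<d$, consider the exact sequence
$$\pi_{k+jq-1}(X_j)\longrightarrow\pi_{k+jq-1}(S^{k+(j-1)q})\longrightarrow\pi_{k+jq-2}(X_{j-1})$$
coming from the collapse to the top cell. The last group has a finite filtration whose quotients are subquotients of the groups $\pi^s_{iq-2}$ with $2\le i\le j<p$, so it has no $p$-torsion. Hence the element $\alpha_1$ of the middle group lifts to the first group, and we attach a cell along such a lift to form $X_{j+1}$.

The quotient $X_{j+1}/X_{j-1}$ is the mapping cone of $\alpha_1$. So in the mod $p$ cohomology of $X=X_d$, the operation $P^1$ is an isomorphism from degree $k+(j-1)q$ to degree $k+jq$ for each $1\le j<d$. We can take for $x$ a generator in degree $k$.
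\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $d=b-a+1$, and let $p$ and $X$ be as in Lemma~\ref{lem:sparse}. Embed a compact polyhedron homotopy equivalent to $X$ in a sphere $S^{n-1}$ with codimension at least 3, and $n\ge7$. A smooth regular neighborhood $A$ satisfies Assumption~\ref{ass}. Choose $\phi$ adapted to $A$, and set
$$M=M_\phi\x(S^2)^{a-3}.$$
This manifold is simply-connected by Proposition~\ref{prop:upper}.

We start with the upper bounds. By Propositions~\ref{prop:three} and~\ref{prop:upper}, after composing with diffeomorphisms of $\RR$, there is on $M_\phi$ a function with finitely many critical points and critical values in $\{0,1,2\}$, and a Morse function with critical values in $\{0,\dots,d+1\}$. Add to each of them the height functions of the $a-3$ spheres, normalized to have critical values 0 and 1. This gives
$$\nu(M)\le a\qquad\textrm{and}\qquad\mu(M)\le(d+2)+(a-3)=b.$$

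For the lower bounds, Proposition~\ref{prop:retract} and the stability of $P^1$ give a class $x\in H^*(M_\phi;\F_p)$ of positive degree such that $y=(P^1)^{d-1}x$ is non-zero, of degree less than $n$. By Poincar\'e duality, there is a class $w$ of positive degree with $w\cup y\ne0$. Let $z_1,\dots,z_{a-3}$ be generators for the second cohomology of the sphere factors. Pulling back all these classes to $M$, we get
$$z_1\cup\dots\cup z_{a-3}\cup w\cup(P^1)^{d-1}(x\cup1)\ \ne\ 0\quad\textrm{in }H^*(M;\F_p).$$
This is a product of $a-1$ classes of positive degree, so $\nu(M)\ge a$ by \eqref{eq:chain}. It is also the image of the unit under a composite of
$$(a-3)+1+(d-1)+1=b-1$$
of the ghost operations of Example~\ref{ex:ordinary}. So $\mu(M)\ge b$ by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Action values}
We will use the following theorem of Laudenbach and Sikorav (\cite{LS,Sik}, see also \cite{The}). If $L\subset T^*M$ is the image of the zero section under a compactly supported Hamiltonian isotopy, there is a function $S:M\x\RR^N\to\RR$, quadratic at infinity, that {\em generates} $L$. This means that the fiber derivative $\del_\zeta S:M\x\RR^N\to\RR^N$ has $0$ as a regular value, and that the map $(m,\zeta)\mapsto(m,\del_mS(m,\zeta))$ is a diffeomorphism from $\{\del_\zeta S=0\}$ to $L$.

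\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $S$ generate $L$. The above diffeomorphism pulls back the Liouville form to $dS$, and identifies the critical points of $S$ with $L\cap M$, the non-degenerate ones corresponding to the transverse intersections. So $S$ is a Morse function, and its critical values are the action values of $L$ up to a common constant.

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} exhibit non-zero composites of $s$, respectively $b-1$, ghost operations on $h(M)$. The result follows by applying Proposition~\ref{prop:lower} to $S$.
\end{proof}

\begin{rem}[Related work]
(i) Cohomology operations are used to estimate $\cat(M)$ through the category weight of Fadell and Husseini \cite{FH}. Generalized cohomology and Steenrod operations have also been used to count possibly degenerate Lagrangian intersections, by Hirschi--Porcelli \cite{HP} and Blakey \cite{Bla}. Any estimate that holds for all isolated degenerate intersections gives at most 3 on the manifolds of Theorem~\ref{thm:A}, so transversality is essential in Theorem~\ref{thm:C}.

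(ii) The idea that an isolated critical point can attach the cone on a complicated space, and that critical points on the same level can be merged, is found in \cite{Tak,Pea,Cor}. The manifolds $M_\phi$ implement it by an explicit equation, arranged so that the cones on $A$ and on $B$ are attached at the same level.
\end{rem}

\appendix

\section{Smoothing and merging critical points}\label{app}

The two lemmas below give together a version of Takens' technique for merging critical points \cite{Tak}. We include proofs, as we apply them to functions that are only continuous at the exceptional points.

\begin{lem}\label{lem:smooth}
Let $M$ be a closed manifold, $Z\subset M$ a finite subset, and $f:M\to\RR$ a continuous function that is smooth and without critical points on $M\setminus Z$. Then there is a smooth function on $M$ whose critical points all lie in $Z$.
\end{lem}

\begin{proof}
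Choose a vector field $V$ on $M\setminus Z$ with $Vf=1$, and let $\Lambda=f^{-1}(f(Z))$. We construct a smooth function $F$ on $M$ with $VF>0$ on $M\setminus Z$.

Choose smooth functions $\rho_j\ge0$ on $\RR$, for $j\ge1$, each with compact support in $\RR\setminus f(Z)$, and with no common zero in $\RR\setminus f(Z)$. Let $\chi_j$ be a primitive of $\rho_j$. By continuity of $f$, the function $\chi_j\circ f$ is locally constant near $Z$, and is hence smooth on $M$. Pick $\delta_j>0$ with $\delta_j\|\chi_j\circ f\|_{C^j}\le2^{-j}$. Then $F_0=\sum_j\delta_j\,\chi_j\circ f$ is smooth, and
$$VF_0=\sum_j\delta_j\,\rho_j\circ f$$
is positive on $M\setminus\Lambda$ and zero on $\Lambda\setminus Z$.

We are left to correct $F_0$ along $\Lambda\setminus Z$. Around a point $m\in\Lambda\setminus Z$, choose a flow box in $M\setminus Z$, with coordinates $(y,t)$ such that $V=\del_t$ and $f=f(m)+t$. Take it thin enough that it meets $\Lambda$ only in $\{t=0\}$. Let $G=\sigma(y)\tau(t)\,t$, extended by zero, where $\sigma$ and $\tau$ are non-negative bump functions with $\sigma>0$ at $m$ and $\tau=1$ near $0$. Then $VG(m)>0$, and the set $\{VG<0\}$ is contained in a compact subset of $M\setminus\Lambda$.

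Choose a sequence $G_1,G_2,\dots$ of such functions so that the sets $\{VG_i>0\}$ cover $\Lambda\setminus Z$. As $VF_0$ has a positive minimum on each compact subset of $M\setminus\Lambda$, we can pick $\eps_i>0$ such that
$$\eps_i\|G_i\|_{C^i}\le2^{-i}\qquad\textrm{and}\qquad\eps_iVG_i\ge-2^{-i-1}VF_0\ \textrm{ on }M\setminus Z.$$
The function $F=F_0+\sum_i\eps_iG_i$ is smooth. It satisfies $VF\ge\frac12VF_0>0$ on $M\setminus\Lambda$, and $VF=\sum_i\eps_iVG_i>0$ on $\Lambda\setminus Z$.
\end{proof}

\begin{lem}\label{lem:collapse}
Let $\gamma$ be a smoothly embedded compact arc in a manifold $M$ without boundary, of dimension $n\ge2$. There is a continuous map $\kappa:M\to M$ that takes $\gamma$ to a point $z$ and restricts to a diffeomorphism $M\setminus\gamma\to M\setminus\{z\}$.
\end{lem}

\begin{proof}
Extending the arc slightly and taking a tubular neighborhood, we find a chart $\RR^n\subset M$ in which $\gamma=[-1,1]\x\{0\}$. Choose a smooth function $\lambda:[0,\infty)\to\RR$ with $\lambda(0)=1$, $\lambda'>0$, and $\lambda(r)=r$ for $r\ge2$. Consider the map
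$$r\theta\ \longmapsto\ \big(\lambda(r)\theta_1,\,r\theta_2,\dots,r\theta_n\big),\qquad r>0,\ \ \theta\in S^{n-1}.$$
It takes the spheres centered at the origin to ellipsoids that shrink to $\gamma$ as $r\to0$, and whose semi-axes all have positive derivative in $r$. It is therefore a diffeomorphism $\RR^n\setminus\{0\}\to\RR^n\setminus\gamma$, and it is the identity for $r\ge2$. Define $\kappa$ to be its inverse on $\RR^n\setminus\gamma$, to be $0$ on $\gamma$, and to be the identity outside the chart.
\end{proof}

\end{document}
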